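\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TV}{\mathrm{TV}}

\title[Lower bounds for quantum invariants]{Tight lower bounds for colored Jones polynomials and Turaev--Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the cost of computing quantum invariants depends on the width of the input when the color or the level is allowed to grow. The $N$-th colored Jones polynomial of a plat on $b$ strands can be computed in time $N^b$, up to a polynomial factor. We prove that the exponent $b$ is optimal up to an additive constant under the strong exponential time hypothesis, and that the problem is $W[2]$-hard in $b$. This holds for knots, and for the value at any fixed rational point $q>1$. Passing to Dehn fillings, we deduce that computing the Turaev--Viro invariant of level $r$, with $r$ part of the input, is $W[2]$-hard in the treewidth of a triangulation. Under the exponential time hypothesis, the exponent in the algorithm of Burton, Maria and Spreer is optimal up to a constant factor.
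\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot, and let $J_N(K;q)$ be its colored Jones polynomial, attached to the $N$-dimensional representation of $U_q(\mathfrak{sl}_2)$. Let $M$ be a closed $3$-manifold, and let $\TV_r(M)$ be its Turaev--Viro invariant of level $r$. Several of the main conjectures about these invariants, such as the volume conjectures, concern large $N$ and large $r$. It is therefore natural to treat $N$ and $r$ as part of the input when asking how hard the invariants are to compute.

The case of a fixed invariant is well understood. In \cite{jvw}, Jaeger, Vertigan and Welsh prove that the Jones polynomial is $\#P$-hard. Hardness results and dichotomies for a fixed invariant of $3$-manifolds are given in \cite{al,bms,bs,em,gal}. On the other hand, a fixed invariant is easy to compute on narrow inputs. In \cite{mm}, Makowsky and Mari\~no show that the Jones polynomial is fixed-parameter tractable in the treewidth of a diagram.

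In \cite{maria}, Maria extends this to Reshetikhin--Turaev invariants of links (see also Li \cite{li}). For colors of dimension at most $N$, and a diagram of carving-width $\mathrm{cw}$, that algorithm takes time $N^{\frac32\mathrm{cw}}$ up to a polynomial factor. In \cite{bms}, Burton, Maria and Spreer compute $\TV_r$ on a triangulation of treewidth $p$ in time $r^{O(p)}$, again up to a polynomial factor.

When $N$ or $r$ varies, these running times are polynomials whose degree grows with the width. As Maria notes for links, this places the problem in the class XP. It leaves open whether the degree has to grow, or whether the problems are fixed-parameter tractable uniformly in the color and the level. We settle this question for both invariants, and for plats we find the optimal degree up to an additive constant. We know of no earlier lower bound in this regime. Our reductions are unconditional. The running time bounds that we deduce from them assume the exponential time hypothesis (ETH) or its strong form (SETH). Throughout, $N$ and $r$ are written in unary.

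The rest of this introduction goes through the results section by section.

\subsection{Networks}
In Section 2 we introduce networks. These are link diagrams colored by the representation of dimension $N=2n+1$, with a few kinds of projectors inserted. The skein space of $w$ strands has a basis indexed by sequences $(x_i)$, where $x_i$ is the total spin of the first $i$ strands. We construct a vector whose support contains every choice of $w-3$ of the $x_i$ from an interval of $n$ integers. Thus almost every strand stores one variable with $n$ values.

\subsection{Networks associated to graphs}
In Section 3 we show that a chain of linked circles, placed beside the $w$ strands, can evaluate polynomials in these variables. The chain adds only a bounded amount to the width. Given a graph with $n$ vertices, we obtain a network of width $k+O(1)$ which is non-zero exactly when the graph has a dominating set of size at most $k$ (Proposition \ref{graph}). Evaluating polynomials by products of small matrices is a standard idea; see Ben-Or and Cleve \cite{bc} and, for $2\times2$ matrices, Bringmann, Ikenmeyer and Zuiddam \cite{biz}.

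\subsection{The colored Jones polynomial}
In Section 4 we replace the projectors by twists. Interpolation in the number of twists goes back to \cite{jvw}. That long twists approximate the projectors onto the highest and lowest spin is well known; see Rozansky \cite{roz1,roz2}. The additional ingredient here is a pair of competing twists whose leading term retains exactly the spins $0$ and $1$ (Lemma \ref{twists}).

Suppose $K$ is given as the plat closure of a braid word of length $m$ on $b$ strands. Then $J_N(K;q)$ can be computed in time $N^b(bmN)^{O(1)}$. In Theorem \ref{main} we prove the following.
\begin{itemize}
\item The problem is $W[2]$-hard with parameter $b$.
\item Under ETH, it cannot be solved in time $f(b)(mN)^{o(b)}$.
\item Under SETH, for every $c$ there is a $C$ such that it cannot be solved in time $O(N^{b-C}m^c)$ for any fixed even $b\geq C$.
\end{itemize}

\subsection{Turaev--Viro invariants}
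In Section 5 we recover $J_N(K;q)$ from the Turaev--Viro invariants of Dehn fillings of $K$. These invariants record only absolute values. We restore the phases by the method of Wootters and Fields \cite{wf} for reconstructing a state from mutually unbiased bases. It follows that computing $\TV_r$ on triangulations with $m$ tetrahedra and treewidth $p$ is $W[2]$-hard in $p$, and that under ETH it cannot be done in time $f(p)(mr)^{o(p)}$ (Theorem \ref{tv}).

\section{Networks}

\subsection{Recoupling theory}
In Sections 2--4 we fix a rational number $q>1$. We use the Kauffman bracket at $A=q^{1/4}\in\mathbb R$, with blackboard framings. A strand of \emph{spin} $j$ consists of $2j$ parallel strands carrying the Jones--Wenzl idempotent. Only integer spins will occur. Put
\[
[a]=\frac{q^{a/2}-q^{-a/2}}{q^{1/2}-q^{-1/2}},\qquad \Delta_j=[2j+1]\in\mathbb Q_{>0},\qquad c(j)=j(j+1).
\]
For $N=2n+1$, the bracket of a zero-framed knot $K$ of spin $n$ is $J_N(K;q)$. As a function of $q$ it lies in $\mathbb Z[q^{\pm1}]$. A triple of spins is \emph{admissible} if it satisfies the triangle inequalities.

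We need the following standard facts; see \cite{kl,mv}.

\smallskip
(R1) An unknot of spin $j$ has value $\Delta_j$. A positive curl on a strand of spin $j$ multiplies it by $q^{c(j)}$. A small circle of spin $s$ around that strand multiplies it by $[(2s+1)(2j+1)]/\Delta_j$.

\smallskip
(R2) On any bundle of strands, the identity is the sum of the orthogonal projectors $P_J$ onto total spin $J$. These commute with all skein morphisms between bundles. On two strands of spins $i$ and $j$, the projector $P_J$ is non-zero exactly when $(i,j,J)$ is admissible. In that case its image is a single strand of spin $J$, and closing up the second strand gives $\Delta_J/\Delta_i$ times the identity. If $i=j$, then $P_0$ is $\Delta_j^{-1}$ times a cap followed by a cup.

\smallskip
Now fix $n\geq1$ and an even number $w\geq4$. Let $\mathcal H_w$ be the skein space of diagrams with $w$ upper ends of spin $n$ and no lower ends. A \emph{path} is a sequence $x=(x_0,\dots,x_w)$ of spins with $x_0=x_w=0$, such that every triple $(x_{i-1},n,x_i)$ is admissible. In particular $x_1=x_{w-1}=n$ and $0\le x_i\leq wn$.

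\smallskip
(R3) The space $\mathcal H_w$ has a basis of trees $e_x$ indexed by paths. In $e_x$ the strands are fused from left to right, and the first $i$ of them have total spin $x_i$. Reflecting one planar diagram and gluing it to another defines a bilinear form on $\mathcal H_w$. The $e_x$ are orthogonal for this form, and
\[
\langle e_x,e_x\rangle=\prod_{i=1}^{w}\theta(x_{i-1},n,x_i)\Big/\prod_{i=1}^{w-1}\Delta_{x_i}.
\]
Here $\theta(i,j,l)$ is $(-1)^{i+j+l}$ times a ratio of quantum factorials. Since $w$ is even, the signs cancel, and $\langle e_x,e_x\rangle>0$.

\smallskip
(R4) The projector $P_s$ on strands $i$ and $i+1$ changes only the entry $x_i$ of a path. Suppose that $(x_{i-1},s,x_{i+1})$ is admissible, and that the paths $x$ and $x'$ agree away from $i$. Then the corresponding matrix entry of $P_s$ is a non-zero multiple of $\mathrm{Tet}(x_i)\mathrm{Tet}(x_i')$. Here $\mathrm{Tet}(y)$ is the value of the tetrahedral graph whose vertices carry the triples
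\[
(x_{i-1},n,y),\quad (y,n,x_{i+1}),\quad (n,n,s),\quad (x_{i-1},s,x_{i+1}).
\]
It is a non-empty sum of signed ratios of quantum factorials. The summation index runs over the integers from the largest spin sum at a vertex to the smallest spin sum along a $4$-cycle.

\subsection{Definition of networks}
We write $P_J^{(h)}$ for the projector $P_J$ on $h$ adjacent strands of spin $n$.

\begin{definition}
A \emph{network} is a tangle diagram in Morse position, with all strands of spin $n$, which may contain boxes of the four kinds
\[
P_0^{(2)},\qquad P_0^{(4)},\qquad P_{2n}^{(2)},\qquad W_y=P_0^{(2)}+yP_1^{(2)}\quad(y\in\mathbb Q).
\]
The numbers $y$ that occur are its \emph{weights}. Its \emph{width} is the largest number of strands meeting a generic horizontal line. Its \emph{size} is the number of crossings, cups, caps and boxes. A closed network $\mathcal N$ has a value $\langle\mathcal N\rangle\in\mathbb R$.
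\end{definition}

\subsection{A vector with large support}
Start with $w/2$ cups placed side by side. Apply $P^{(2)}_{2n}$ to strands $i,i+1$ for $i=2,4,\dots,w-2$, and then for $i=3,5,\dots,w-3$. Denote the resulting network by $\Omega$, and write $\Omega=\sum_x\Omega_xe_x$ in $\mathcal H_w$.

\begin{lemma}\label{support}
Any integers $x_2,\dots,x_{w-2}\in[n,2n-1]$ determine a path $x$, and $\Omega_x\neq0$.
\end{lemma}

\begin{proof}
Two integers in $[n,2n-1]$ have sum at least $2n$ and difference less than $n$. So they form an admissible triple with $n$, and also with $2n$. In particular $x$ is a path.

The cups are a non-zero multiple of the basis vector for $(0,n,0,n,\dots,n,0)$. The first layer of projectors changes only the even entries, and the second changes only the odd entries. Each entry is changed at most once. Hence $\Omega_x$ is a non-zero multiple of a single product of matrix entries as in (R4). In each of them $s=2n$, and the two neighboring entries lie in $[n,2n-1]$.

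When $s=2n$, the spin sum at the vertex $(x_{i-1},s,x_{i+1})$ equals the spin sum along the $4$-cycle with edges $x_{i-1},n,n,x_{i+1}$. So the sum defining each tetrahedral value has exactly one term. That term is non-zero, because $[a]>0$ for all $a\geq1$.
\end{proof}

\section{Networks associated to graphs}

\subsection{Chains of circles}
For $j\geq 0$ define
\[
z(j)=\frac{q^{2j+1}+1+q^{-2j-1}}{\Delta_1}.
\]
These are distinct positive rational numbers, and $g:=z(1)>1$. Put
\[
D(y)=\begin{pmatrix}1&0\\0&y\end{pmatrix},\qquad G=\begin{pmatrix}1&1\\1&g\end{pmatrix}.
\]

\begin{lemma}\label{chain}
Let each of $M_0,\dots,M_L$ be a possibly empty product of factors of the form $D(y)$ with $y\in\mathbb Q$, or of the form $D(z(x_i))$. Let $L'$ be the total number of factors. There is a network with $w$ lower and $w$ upper ends which multiplies each $e_x$ by
\begin{equation}\label{product}
\begin{pmatrix}1&1\end{pmatrix}M_LGM_{L-1}G\cdots GM_0\begin{pmatrix}1\\1\end{pmatrix}.
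\end{equation}
It has width $w+O(1)$ and size $O(w(L+L'+1))$. Its weights are $\Delta_1^{-1}$ and the given numbers $y$.
\end{lemma}

\begin{proof}
Draw $w$ vertical strands. To their left draw a vertical chain of zero-framed unknots $C_0,\dots,C_L$, in which consecutive circles form Hopf clasps. Give every factor of $M_l$ its own height along $C_l$. For each factor $D(z(x_i))$, draw a ring around the first $i$ vertical strands at that height, and join it to $C_l$ by an untwisted band sum.

Now replace each of the $L+1$ resulting curves by two parallel strands of spin $n$. The neck of each band sum then consists of four parallel strands; draw them vertically and put a box $P_0^{(4)}$ across them. On the doubled curve $C_l$ put one box $W_{1/\Delta_1}$, and one box $W_y$ for each factor $D(y)$ of $M_l$. A horizontal line meets at most two circles of the chain, one ring and one neck. This gives the bounds on width and size.

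By (R2), the doubled curve $C_l$ may be replaced by a single curve of spin $s_l$, summed over $s_l\in\{0,1\}$. Each box $W_y$ on it contributes $y^{s_l}$. At a neck, $P_0^{(4)}$ becomes the projector $P_0$ on two strands of spin $s_l$. It therefore cuts the ring off from $C_l$, and contributes $\Delta_1^{-s_l}$. In $e_x$ the ring encircles an edge of spin $x_i$. By (R1), the neck and the ring together contribute $z(x_i)^{s_l}$.

What is left of the chain is split from the vertical strands. Since $[9]/\Delta_1^2=g$, by (R1) its value is
\[
\prod_{l=0}^L\Delta_1^{s_l}\prod_{l=1}^LG_{s_l,s_{l-1}},
\]
where the rows and columns of $G$ are indexed by $0,1$. The boxes $W_{1/\Delta_1}$ cancel the first product. Summing over $s_0,\dots,s_L$ gives \eqref{product}.
\end{proof}

\begin{lemma}\label{horner}
Let $k\leq w-3$, and let $\phi\in\mathbb Z[Z]$ have degree $d$. There is a network of width $w+O(1)$ which multiplies each $e_x$ by
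\begin{equation}\label{clause}
F_\phi(x)=\sum_{i=2}^{k+1}\phi(z(x_i))\prod_{l=i+1}^{k+1}z(x_l)^{d+1},
\end{equation}
up to a non-zero factor independent of $x$. Its weights lie in the set
\[
Y=\{0,\,-1,\,2,\,\tfrac12,\,-g^{-2},\,\Delta_1^{-1}\}.
\]
It can be constructed in time polynomial in $w$, $d$ and the bit length of the coefficients of $\phi$.
\end{lemma}

\begin{proof}
Direct multiplication gives
\[
GD(-1)G=(1-g)\begin{pmatrix}0&1\\1&1+g\end{pmatrix},\qquad
GD(-g^{-2})G=(1-g^{-1})\begin{pmatrix}1+g^{-1}&1\\1&0\end{pmatrix}.
\]
The product of these two matrices, in this order, is a non-zero multiple of
\[
U=\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix},\qquad\kappa=2+g+g^{-1}.
\]
Consider the action on column vectors $(1,\rho)^T$. The matrix $D(y)$ sends $\rho$ to $y\rho$, and $U$ sends $\rho$ to $\rho+\kappa$. Conjugating $U$ by $D(2)^j$, and by $D(-1)$ if necessary, sends $\rho$ to $\rho\pm2^j\kappa$. So for an integer $a$ with $\beta$ bits, we can send $\rho$ to $\rho+a\kappa$ using $O(\beta^2)$ factors.

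Begin with $D(0)(1,1)^T=(1,0)^T$, so that $\rho=0$. For each of $i=2,\dots,k+1$ in turn, run through the $d+1$ coefficients $a$ of $\phi$, starting with the leading one, and replace $\rho$ by $z(x_i)\rho+a\kappa$. The pass for $i$ sends $\rho$ to $z(x_i)^{d+1}\rho+\kappa\phi(z(x_i))$. At the end $\rho=\kappa F_\phi(x)$.

Finally, $\begin{pmatrix}1&1\end{pmatrix}D(-1)G=\begin{pmatrix}0&1-g\end{pmatrix}$ reads off $\rho$. The whole expression has the form \eqref{product}, so Lemma \ref{chain} applies.
\end{proof}

\subsection{Dominating sets}
A vertex of a graph \emph{dominates} itself and its neighbors. A set of vertices is \emph{dominating} if every vertex is dominated by one of its members.

\begin{proposition}\label{graph}
Let $\Gamma$ be a graph with $n$ vertices, and let $1\leq k\leq n$. In time $n^{O(1)}$ one can construct a closed network $\mathcal N$ of spin $n$ and width $k+O(1)$, with weights in $Y$, such that $\langle\mathcal N\rangle\neq0$ if and only if $\Gamma$ has a dominating set of size at most $k$. The implied constants do not depend on $k$.
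\end{proposition}

\begin{proof}
Identify the vertices with $\mathbb Z/n$, and let $w$ be the even number in $\{k+3,k+4\}$. For a vertex $v$, let $X_v$ be the set of integers $j\in[0,wn]$ such that $j\bmod n$ does not dominate $v$. Clear denominators in
\[
\prod_{j\in X_v}(Z-z(j))^2
\]
by a positive integer, and call the result $\phi_v\in\mathbb Z[Z]$. Its degree and the bit length of its coefficients are polynomial in $n$.

For every path $x$, all the summands of $F_{\phi_v}(x)$ in \eqref{clause} are non-negative. As the numbers $z(j)$ are distinct, $F_{\phi_v}(x)>0$ exactly when one of the residues of $x_2,\dots,x_{k+1}$ dominates $v$.

On top of $\Omega$, stack the networks of Lemma \ref{horner} for all the $\phi_v$. Close the diagram with the reflection of $\Omega$, and call it $\mathcal N$. By (R3), $\langle\mathcal N\rangle$ is a non-zero multiple of
\[
\sum_x\Omega_x^2\,\langle e_x,e_x\rangle\prod_vF_{\phi_v}(x).
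\]
Every term is non-negative. If the term of $x$ is positive, then the residues of $x_2,\dots,x_{k+1}$ form a dominating set. Conversely, list a dominating set of size at most $k$ as the residues of integers $x_2,\dots,x_{k+1}\in[n,2n-1]$, with repetitions if necessary. If $w=k+4$, also put $x_{w-2}=n$. By Lemma \ref{support}, this gives a path whose term is positive.
\end{proof}

\section{The colored Jones polynomial}

\subsection{Projectors as leading terms of twists}
Let $\Theta_h$ be a positive curl on a bundle of $h$ adjacent strands of spin $n$. It equals $q^{hc(n)}$ times a full twist, which is a pure braid. By (R1) and (R2),
\begin{equation}\label{theta}
\Theta_h^t=\sum_J(q^t)^{c(J)}P_J^{(h)}\qquad(t\in\mathbb Z).
\end{equation}
On three strands, we let $\Theta_2$ and $P_s^{(2)}$ act on the first two, and we define
\[
\Pi_y=P_0^{(2)}P_n^{(3)}+yP_1^{(2)}P_{n+1}^{(3)}.
\]

\begin{lemma}\label{twists}
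Regard the operators below as Laurent polynomials in $q^t$ and $q^u$, using \eqref{theta}.
\begin{enumerate}
\item The lowest power of $q^t$ in $\Theta_h^t$, for $h=2,4$, has exponent $0$ and coefficient $P_0^{(h)}$.
\item The lowest power of $q^t$ in $\Theta_2^{-t}$ has exponent $-c(2n)$ and coefficient $P_{2n}^{(2)}$.
\item The lowest power of $q^t$ in $\Theta_2^{(n+1)t+u}\Theta_3^{-t}$ has exponent $-c(n)$ and coefficient $\Pi_{q^{2u}}$.
\end{enumerate}
Moreover, let $\lambda=\Delta_1\Delta_n/\Delta_{n+1}$. Closing up the third strand of $\Pi_{\lambda y}$ gives $\Delta_nW_y$.
\end{lemma}

\begin{proof}
The first two statements hold because $c$ is strictly increasing. For the third, write
\[
\Theta_2^{(n+1)t+u}\Theta_3^{-t}=\sum_{s,J}(q^t)^{(n+1)c(s)-c(J)}(q^u)^{c(s)}P_s^{(2)}P_J^{(3)}.
\]
Only terms with $J\leq s+n$ are non-zero. For these,
\[
(n+1)c(s)-c(J)\ \geq\ (n+1)c(s)-c(s+n)\ =\ ns(s-1)-c(n)\ \geq\ -c(n).
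\]
Equality holds throughout exactly when $J=s+n$ and $s\in\{0,1\}$. This proves the third statement. By (R2), closing up the third strand of $\Pi_{\lambda y}$ gives
\[
\Delta_nP_0^{(2)}+\lambda y\frac{\Delta_{n+1}}{\Delta_1}P_1^{(2)}=\Delta_nW_y.\qedhere
\]
\end{proof}

\subsection{From networks to knots}
For even $b$, the \emph{plat closure} of a braid on $b$ strands joins the ends $2i-1$ and $2i$ at the bottom and at the top. We call the usual closure of a braid its \emph{trace closure}.

\begin{proposition}\label{knots}
Let $\mathcal N$ be a closed network of spin $n$ and size $S$ with weights in $Y$. Let $b$ be an even number exceeding its width by at least $2$. One can decide whether $\langle\mathcal N\rangle=0$ in time $(bnS)^{O(1)}$, using an oracle which returns $J_{2n+1}(K;q)$ for knots $K$ given as plat closures of braid words on $b$ strands. The same holds with trace closures.
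\end{proposition}

\begin{proof}
We first modify $\mathcal N$ in three steps. Each of them multiplies its value by a non-zero number.

\emph{Step 1.} Replace every box $W_y$ by a box $\Pi_{\lambda y}$ with its third strand closed up. This is allowed by Lemma \ref{twists}, and the width is now at most $b$.

\emph{Step 2.} We remove the intermediate cups and caps. Start with $b/2$ cups side by side, and read the network from bottom to top. At each height, keep the cups that are not in use to the right of the other strands. Where the network has a cup, slide an unused cup over the other strands to the required position. Where it has a cap, insert a box $P_0^{(2)}$ instead. By (R2) this is a non-zero multiple of the cap followed by a new cup, which we slide to the right. At the top only unused cups remain, and we cap them off.

The result is the plat closure of a word $X$ in braid generators and boxes on $b$ strands. Its value is that of the previous diagram times a power of $\Delta_n$.

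\emph{Step 3.} We arrange for there to be one component. Assign to each box the trivial permutation. Choose a braid $\gamma$ with $O(b^2)$ crossings such that the permutation of $X\gamma$ is the cycle $(1\,2\,\cdots\,b)$. Change crossings of $\gamma$ until its plat closure is a descending diagram. That closure is then a framed unlink, so it has non-zero value.

Let $E$ be the product of the boxes $P_0^{(2)}$ on all the pairs $(2i-1,2i)$. It is a non-zero multiple of $b/2$ caps followed by $b/2$ cups. Replace $X$ by $X'=XE\gamma E$. Both the plat closure and the trace closure of $X'$ have value equal to a power of $\Delta_n$, times the values of the plat closures of $X$ and of $\gamma$. So both values are non-zero multiples of $\langle\mathcal N\rangle$. Fix one of the two closures.

Now take integer parameters $t$ and $u_y$ for $y\in Y$. In $X'$ make the replacements
\[
P_0^{(h)}\mapsto\Theta_h^t,\qquad P_{2n}^{(2)}\mapsto\Theta_2^{-t},\qquad \Pi_{\lambda y}\mapsto\Theta_2^{(n+1)t+u_y}\Theta_3^{-t}.
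\]
Up to known powers of $q$, these are pure braids. We thus get a braid with permutation $(1\,2\,\cdots\,b)$, and both closures of such a braid are knots. After a framing correction by (R1), one call to the oracle gives the value of the closure. In particular this value is rational.

By \eqref{theta}, the value is $R(q^t,(q^{u_y})_{y\in Y})$, where $R$ is a Laurent polynomial in at most seven variables which does not depend on the parameters. Its exponents have absolute value at most an explicit bound $B=O((S+b)n^3)$. The powers of $q$ are distinct, so we can find $R$ by interpolation from the parameter values in $\{0,\dots,2B\}$. This uses at most $(2B+1)^7$ calls. All the braid words have polynomial length, and all the rational numbers have polynomial bit length.

Let $e$ be the sum, over the boxes of $X'$, of the lowest exponents listed in Lemma \ref{twists}. The value of a diagram is multilinear in its boxes. So the coefficient of $(q^t)^e$ in $R$ is the value obtained by putting the lowest coefficient in every box. It is a polynomial in the variables $q^{2u_y}$. Substituting $\lambda y$ for $q^{2u_y}$ gives the value of the closure of $X'$. This vanishes exactly when $\langle\mathcal N\rangle$ does.
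\end{proof}

\subsection{Upper and lower bounds}
The upper bound is the familiar transfer matrix computation.

\begin{proposition}\label{upper}
If $K$ is the plat closure of a braid word of length $m$ on $b$ strands, then the polynomial $J_N(K)$ can be computed in time $N^b(bmN)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $V$ be the $N$-dimensional representation of $U_q(\mathfrak{sl}_2)$, with $q$ an indeterminate. Store the vector in $V^{\otimes b}$ defined by the cups, apply the $m$ crossings in order, and pair with the caps. Each crossing acts on two tensor factors by an $N^2\times N^2$ matrix. The explicit formula for the $R$-matrix \cite{km} shows that its entries are Laurent polynomials in $q^{1/4}$ computable in time $N^{O(1)}$. Each of the $N^b$ coordinates has degree and bit length $(bmN)^{O(1)}$ throughout.
\end{proof}

For the lower bounds we use three known results on deciding whether a graph with $n$ vertices has a dominating set of size at most $k$.
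\begin{itemize}
\item[(D1)] The problem is $W[2]$-hard with parameter $k$ (Downey and Fellows \cite{df}).
\item[(D2)] Under ETH, it cannot be solved in time $f(k)n^{o(k)}$ for any computable $f$ (Chen, Huang, Kanj and Xia \cite{chkx}; see also \cite[Chapter 14]{book}).
\item[(D3)] Under SETH, it cannot be solved in time $O(n^{k-\epsilon})$ for any fixed $k\geq3$ and $\epsilon>0$ (P\u{a}tra\c{s}cu and Williams \cite{pw}).
\end{itemize}
Below, $W[2]$-hardness refers to fixed-parameter Turing reductions.

\begin{theorem}\label{main}
Fix a rational number $q>1$. Consider the problem of computing $J_N(K;q)$, given an odd number $N$ and a braid word of length $m$ on $b$ strands whose plat closure is a knot $K$.
\begin{enumerate}
\item The problem is $W[2]$-hard with parameter $b$.
\item Under ETH, it cannot be solved in time $f(b)(mN)^{o(b)}$ for any computable $f$.
\item Under SETH, for every $c\geq0$ there is a $C$ such that it cannot be solved in time $O(N^{b-C}m^c)$ for any fixed even $b\geq C$.
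\end{enumerate}
The same statements hold for trace closures, and for computing the whole polynomial $J_N(K)$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{graph} and \ref{knots}. They give positive integers $c_1$ and $c_2$ with the following property. For every even $b\geq k+c_1$, the dominating set problem can be solved in time $O((bn)^{c_2})$, using oracle calls with $N=2n+1$ on $b$ strands. The same bound applies to the number of calls and to the length of each braid word. Taking $b\leq k+c_1+1$, we obtain (1) from (D1), and (2) from (D2).

For (3), put $C=c_1+(c+1)c_2+3$. Suppose that there is an algorithm as described for some even $b\geq C$, and let $k=b-c_1$. Then $k\geq c_2+3$. For this fixed $k$, we can solve the dominating set problem in time
\[
O\bigl(n^{c_2}+n^{c_2}\cdot n^{b-C}\cdot n^{cc_2}\bigr)=O(n^{k-3}).
\]
This contradicts (D3).

Finally, the polynomial $J_N(K)$ can be evaluated at $q$ in time $(bmN)^{O(1)}$. So the same argument applies to it, with a larger $c_2$.
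\end{proof}

\begin{remark}
Ordering the crossings by height shows that a plat diagram on $b\geq4$ strands has carving-width at most $b$ and treewidth $O(b)$. So parts (1) and (2) also hold for these two parameters. By part (3), under SETH the factor $N^{\frac32\mathrm{cw}}$ in the algorithm of \cite{maria} cannot be replaced by $N^{(1-\epsilon)\mathrm{cw}}$ for any $\epsilon>0$.
\end{remark}

\section{Turaev--Viro invariants}

\subsection{Conventions}
Let $r\geq5$ be prime. Put $\xi=e^{2\pi i/r}$ and $\eta=\xi-\xi^{-1}$. In this section we evaluate the bracket at $A=-\xi^{(r+1)/2}$. Thus $q=\xi^2$ and $[d]=(\xi^d-\xi^{-d})/\eta$. Exponents of $\xi$ are read in the field $\mathbb F_r$.

We label integer spins by their dimensions $d\in I=\{1,3,\dots,r-2\}$. Fact (R1) remains valid, and a positive curl contributes $\xi^{(d^2-1)/2}$. Suppose that $M$ is obtained by surgery on a framed link $L$ with $\ell$ components. Its $SO(3)$ Witten--Reshetikhin--Turaev invariant \cite{bhmv}, normalized to have modulus $1$ on $S^1\times S^2$, satisfies
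\begin{equation}\label{wrt}
|\tau_r(M)|^2=\Bigl(\frac{|\eta|^2}{r}\Bigr)^{\ell+1}\Bigl|\sum_{d\in I^\ell}[d_1]\cdots[d_\ell]\,\langle L;d\rangle\Bigr|^2.
\end{equation}
Here $\langle L;d\rangle$ is the bracket of $L$ colored by $d$.

We write $\TV_r$ for the Turaev--Viro invariant at the root $\xi$, which is called $\TV_{r,2}$ in \cite{bms}. Its values are represented exactly in $\mathbb Q(\xi)$. We use the Turaev--Walker theorem (see \cite{roberts}), together with the comparison of the $SU(2)$ and $SO(3)$ invariants in \cite[Section 2]{dky}. For closed connected oriented $M$ they give
\begin{equation}\label{tw}
\TV_r(M)=2^{\,b_2(M;\mathbb Z/2)-1}\,|\tau_r(M)|^2.
\end{equation}
The treewidth and pathwidth of a triangulation are those of its dual graph.

\subsection{Dehn fillings}
Let $K$ be a knot. Take $t\in\{0,2,\dots,2r-2\}$ and $u\in\{1,\dots,r-1\}$. Let $M_{t,u}$ be obtained by surgery on $K$ with framing $t$, and on a meridian of $K$ with framing $u$. This is the Dehn filling of $K$ with slope $t-1/u$. Since $tu-1$ is odd, it is a $\mathbb Z/2$-homology sphere.

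\begin{lemma}\label{phase}
For $N\in I$, the number $J_N(K;\xi^2)$ can be computed in polynomial time from the $r(r-1)$ numbers $\TV_r(M_{t,u})$.
\end{lemma}

\begin{proof}
Put $\psi_d=J_d(K;\xi^2)$ for $d\in I$, so that $\psi_1=1$. The set $I$ contains exactly one element of each pair $\pm d$ of non-zero residues. Hence $\psi$ extends uniquely to an odd function on $\mathbb F_r$. Define
\[
\Psi(\alpha,\beta)=\sum_{d\in\mathbb F_r}\psi_d\,\xi^{\alpha d^2+\beta d}\qquad(\alpha,\beta\in\mathbb F_r).
\]

By (R1), the sum in \eqref{wrt} for $M_{t,u}$ is
\[
\Sigma=\sum_{d,e\in I}\psi_d\,[e]\,[de]\,\xi^{t(d^2-1)/2+u(e^2-1)/2}.
\]
The summand is even in each of $d$ and $e$, and vanishes when either is zero. So $\Sigma$ is a quarter of the same sum over $\mathbb F_r^2$. Expand $[e][de]$ into four terms. Changing the signs of $d$ and $e$ shows that the four resulting sums are equal. Therefore
\[
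\Sigma=\eta^{-2}\xi^{-(t+u)/2}\sum_{d,e\in\mathbb F_r}\psi_d\,\xi^{td^2/2+ue^2/2+(d+1)e}.
\]
The sum over $e$ is a Gauss sum of modulus $\sqrt r$, multiplied by $\xi^{-(d+1)^2/(2u)}$. With \eqref{wrt} and \eqref{tw}, this gives
\[
\TV_r(M_{t,u})=\frac{|\eta|^2}{2r^2}\,\Bigl|\Psi\Bigl(\frac{t-u^{-1}}{2},\,-u^{-1}\Bigr)\Bigr|^2.
\]

As $t$ and $u$ vary, we obtain $|\Psi(\alpha,\beta)|^2$ for all $\alpha$ and all $\beta\neq0$. Also $\Psi(\alpha,0)=0$, because $\psi$ is odd. We may assume that $N\neq1$. Then the equations $d-d'=N-1$ and $d^2-d'^2=N^2-1$ have the unique solution $(d,d')=(N,1)$ in $\mathbb F_r^2$. Orthogonality of characters now gives
\[
\frac1{r^2}\sum_{\alpha,\beta\in\mathbb F_r}|\Psi(\alpha,\beta)|^2\,\xi^{-\alpha(N^2-1)-\beta(N-1)}=\psi_N\overline{\psi_1}=\psi_N.\qedhere
\]
\end{proof}

\begin{lemma}\label{triangulate}
Let $K$ be the plat closure of a braid word of length $m$ on $b$ strands. In time $(bmr)^{O(1)}$ one can construct a triangulation of $M_{t,u}$, together with a path decomposition of width $O(b)$.
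\end{lemma}

\begin{proof}
Add the meridian and $O(m+r)$ curls to the diagram, so that the surgery framing is the blackboard framing. Put the link in a box, and cut the box into horizontal slabs. The first and last slabs contain the cups and the caps of the plat. Every other slab contains vertical strands and one local feature: a crossing, a curl, or a cup or cap of the meridian.

Remove a tubular neighborhood of the link. Each boundary torus is the union of a front annulus and a back annulus, whose common boundary consists of two blackboard longitudes. There are finitely many local pictures. So we can triangulate what remains of each slab with $O(b)$ tetrahedra, compatibly with the adjacent slabs, in such a way that the annuli are subcomplexes.

Cone off the boundary sphere of the box. For each torus, cone off the two longitudes to obtain two discs. Together with the two annuli these form two spheres, and we cone off each of them. This attaches a solid torus in which the longitudes bound discs, so we have triangulated $M_{t,u}$.

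There is one new tetrahedron for each boundary triangle, and there are two for each edge of a longitude. Assign each of them to a slab containing that triangle or edge. Every slab then has $O(b)$ tetrahedra assigned to it. If two new tetrahedra share a face, then the triangles or edges that they come from intersect. If a new tetrahedron shares a face with an old one, then that face is the triangle it comes from. Thus tetrahedra sharing a face are always assigned to equal or adjacent slabs. The sets of tetrahedra assigned to two consecutive slabs form the required path decomposition.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{tv}
Consider the problem of computing $\TV_r(M)$, given a prime $r\geq5$, a triangulation of a closed oriented $3$-manifold $M$ with $m$ tetrahedra, and a path decomposition of width $p$. This problem is $W[2]$-hard with parameter $p$. Under ETH, it cannot be solved in time $f(p)(mr)^{o(p)}$ for any computable $f$. The same holds for tree decompositions, and for $\tau_r(M)$.
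\end{theorem}

\begin{proof}
Take an instance of the problem in Theorem \ref{main}, consisting of an odd number $N$ and a plat $K$ with $m_0$ crossings on $b$ strands. Express $J_N(K)\in\mathbb Z[q^{\pm1}]$ through the brackets of the cables of $K$ with fewer than $N$ strands. The state sum for the bracket shows that its exponents have absolute value at most an explicit bound $B=O((m_0+b)N^2)$.

Choose a prime $r$ with $2B+N+3<r\leq2(2B+N+3)$. Then the numbers $\xi^{2j}$ with $|j|\leq B$ are linearly independent over $\mathbb Q$. So the polynomial $J_N(K)$ can be read off from $J_N(K;\xi^2)$ in polynomial time. By Lemmas \ref{phase} and \ref{triangulate}, this value can be computed from fewer than $r^2$ values of $\TV_r$, on triangulations of polynomial size with $p=O(b)$.

The statements about $\TV_r$ now follow from parts (1) and (2) of Theorem \ref{main}. A path decomposition is a tree decomposition, and $\tau_r(M_{t,u})$ determines $\TV_r(M_{t,u})$ by \eqref{tw}. This gives the last sentence of the theorem.
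\end{proof}

\begin{remark}
Each $M_{t,u}$ is a Dehn filling of a knot with at most $b/2$ bridges, so its Heegaard genus is at most $b/2$. Theorem \ref{tv} therefore remains true if the parameter is the sum of the width and the Heegaard genus.
\end{remark}

\section{Further directions}

\subsection{Other measures of width}
For plats, Proposition \ref{upper} and Theorem \ref{main} determine the exponent of $N$ up to an additive constant, assuming SETH. For carving-width, the optimal coefficient in the exponent lies between $1$ and $\frac32$. For trace closures it lies between $1$ and $2$; the upper bound comes from applying the transfer matrix to every basis vector. We do not know the exact coefficient in either case.

\subsection{The Kashaev invariant}
Proposition \ref{knots} needs polynomially many distinct powers of $q$. For this reason, the order of the root of unity in Section 5 is much larger than the color. Our argument does not apply to the Kashaev invariant, where the two are equal. It would be interesting to know whether that invariant obeys the same lower bounds.

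\begin{thebibliography}{99}

\bibitem{al} G. Alagic and C. Lo, \emph{Quantum invariants of 3-manifolds and NP vs \#P}, arXiv:1411.6049.

\bibitem{bc} M. Ben-Or and R. Cleve, \emph{Computing algebraic formulas using a constant number of registers}, SIAM J. Comput. \textbf{21} (1992).

\bibitem{bhmv} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Three-manifold invariants derived from the Kauffman bracket}, Topology \textbf{31} (1992).

\bibitem{bs} N. Bridges and E. Samperton, \emph{Towards a complexity-theoretic dichotomy for TQFT invariants}, arXiv:2503.02945.

\bibitem{biz} K. Bringmann, C. Ikenmeyer and J. Zuiddam, \emph{On algebraic branching programs of small width}, J. ACM \textbf{65} (2018).

\bibitem{bms} B. A. Burton, C. Maria and J. Spreer, \emph{Algorithms and complexity for Turaev--Viro invariants}, J. Appl. Comput. Topol. \textbf{2} (2018); arXiv:1503.04099.

\bibitem{chkx} J. Chen, X. Huang, I. A. Kanj and G. Xia, \emph{Strong computational lower bounds via parameterized complexity}, J. Comput. System Sci. \textbf{72} (2006).

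\bibitem{book} M. Cygan et al., \emph{Parameterized algorithms}, Springer, 2015.

\bibitem{dky} R. Detcherry, E. Kalfagianni and T. Yang, \emph{Turaev--Viro invariants, colored Jones polynomials, and volume}, Quantum Topol. \textbf{9} (2018).

\bibitem{df} R. G. Downey and M. R. Fellows, \emph{Fixed-parameter tractability and completeness I: Basic results}, SIAM J. Comput. \textbf{24} (1995).

\bibitem{em} H. Ennes and C. Maria, \emph{Hardness of computation of quantum invariants on 3-manifolds with restricted topology}, arXiv:2503.02814.

\bibitem{gal} C. Galindo, \emph{A complexity dichotomy for quantum invariants of 3-manifolds}, arXiv:2605.06984.

\bibitem{jvw} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990).

\bibitem{kl} L. H. Kauffman and S. L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Ann. of Math. Stud. 134, Princeton University Press, 1994.

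\bibitem{km} R. Kirby and P. Melvin, \emph{The 3-manifold invariants of Witten and Reshetikhin--Turaev for $sl(2,\mathbb C)$}, Invent. Math. \textbf{105} (1991).

\bibitem{li} S. Y. Li, \emph{Fixed-parameter tractable computation of Reshetikhin--Turaev knot polynomials via tensor networks}, arXiv:2606.29662.

\bibitem{mm} J. A. Makowsky and J. P. Mari\~no, \emph{The parametrized complexity of knot polynomials}, J. Comput. System Sci. \textbf{67} (2003).

\bibitem{maria} C. Maria, \emph{Parameterized complexity of quantum invariants}, arXiv:1910.00477.

\bibitem{mv} G. Masbaum and P. Vogel, \emph{3-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994).

\bibitem{pw} M. P\u{a}tra\c{s}cu and R. Williams, \emph{On the possibility of faster SAT algorithms}, Proceedings of SODA 2010.

\bibitem{roberts} J. Roberts, \emph{Skein theory and Turaev--Viro invariants}, Topology \textbf{34} (1995).

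\bibitem{roz1} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. \textbf{225} (2014).

\bibitem{roz2} L. Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem{wf} W. K. Wootters and B. D. Fields, \emph{Optimal state-determination by mutually unbiased measurements}, Ann. Physics \textbf{191} (1989).

\end{thebibliography}

\end{document}
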